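\documentclass[11pt]{article}

\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\distt}{\dist_{\T}}
\newcommand{\disth}{\dist_{H}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\etal}{\emph{et~al.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Geodesic Spanners on a Terrain without Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points on a polyhedral terrain, with distances measured along the
terrain. Abam, de~Berg and Rezaei Seraji proved that for every fixed $\eps>0$ such
points have a $(2+\eps)$-spanner with $O(n\log n)$ edges. We give a short,
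self-contained proof of a stronger statement: there is a $2$-spanner with at most
$6n\ln n$ edges, in which every pair of points is served by a path of at most two
edges. For spanning ratio~$2$ this size is asymptotically optimal. The spanner is
obtained by ordering the points at random and joining the first point of each ball to
the other points in that ball. Its analysis needs nothing beyond the triangle inequality
and the edge bound for planar graphs.
\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
A good network has few links, yet forces no long detours. Spanners make this
requirement precise. Take a finite set $S$ in a metric space with distance~$\dist$, and
a graph $\G$ on $S$ in which each edge $(p,q)$ has length $\dist(p,q)$. We call $\G$ a
\emph{$t$-spanner} if any two points $p,q\in S$ are joined in $\G$ by a path of length
at most $t\cdot\dist(p,q)$, and we call $t$ the \emph{spanning ratio}.

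Our metric space is a \emph{polyhedral terrain}~$\T$: a surface in $\mathbb{R}^3$, made
of finitely many triangles, that is the graph of a continuous function on a convex
polygon. The \emph{geodesic distance} $\distt(p,q)$ is the length of a shortest path
from $p$ to $q$ that stays on~$\T$. Terrains can have arbitrarily large doubling
dimension, so the packing arguments behind Euclidean spanners~\cite{ns} do not apply
to them.

\paragraph{Previous work.}
On a terrain, any fixed spanning ratio below~$2$ may require $\Omega(n^2)$ edges for $n$
points~\cite{abfgs,abr}. Abam, de~Berg and Rezaei Seraji~\cite{abr} showed that ratio
$2+\eps$ can be achieved with $O(c_\eps n\log n)$ edges, where $c_\eps$ depends only
on~$\eps$. Their proof splits the terrain recursively along balanced shortest-path
separators. It represents each point by several weighted points on the separating paths,
and connects these by an additively weighted spanner, which in turn relies on
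bounded-degree spanners for doubling metrics. De~Berg, van~Kreveld and Staals~\cite{bks}
repaired a technical issue in the separator theorem. They also gave an elementary
replacement for the weighted spanner, at the price of another logarithmic factor.

A second proof is due to Bhore~\etal~\cite{bkk}, who reduced the size to $O(n)$ for
fixed~$\eps$. They pass from the terrain to a planar graph, apply the tree-cover theorem
of Chang~\etal~\cite{cclmst}, and then remove the Steiner points from each tree by a
further tree-cover construction. For spanning ratio exactly~$2$ they proved that
$\Omega(n\log n)$ edges can be necessary, and they matched this bound for tree metrics.

\paragraph{Our results.}
We prove that any $n$ points on a terrain have a geodesic $2$-spanner with at most
$6n\ln n$ edges (Theorem~\ref{th:terrain}). This implies the theorem of~\cite{abr} for
all $\eps>0$ at once. It also matches the lower bound of~\cite{bkk}; we are not aware of
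an earlier matching upper bound for terrains. The proof uses no separators, weighted
spanners or tree covers, and it has no recursion.

The idea is the following. Two points $p,q$ lie in a ball of radius $\distt(p,q)/2$, and
a detour through \emph{any} point of that ball has length at most $2\,\distt(p,q)$. So it
is enough to find a sparse graph that contains a spanning star on the points of every
ball. Section~\ref{se:stars} finds such a graph for balls in a planar graph, and
Section~\ref{se:terrain} applies it to the terrain.

The ingredients have earlier sources, although we prove all of them here.
Lemma~\ref{le:planar} is known: see Bousquet~\etal~\cite[Lemma~2]{bce} for unweighted
graphs, and Zhou, Cao and Zhang~\cite[Section~4.1]{zcz} for weighted graphs, where it is
proved by contracting Voronoi cells as we do. The count in Theorem~\ref{th:stars} is a
random-sampling argument in the style of Clarkson and Shor~\cite{cs} and
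Seidel~\cite{seidel}. Its closest relative is again in~\cite{zcz}, a paper on online
hitting sets. There, too, the first point of a range is paired with a later point to give
a Delaunay edge, and our count is essentially the equal-weight case of the load bound
proved there. Two-hop spanners of size $O(n\log n)$ for intersection graphs of disks were
obtained by Chan and Huang~\cite{ch} from shallow cuttings, and the passage from a
terrain to a planar graph appears in~\cite{bkk}. Our contribution is to show that stars
in balls suffice for the terrain problem, at all distance scales simultaneously.

\section{Spanning stars for balls in a planar graph}\label{se:stars}

In this section $H$ is a finite connected planar graph with positive edge lengths,
$\disth$ is its shortest-path distance, and $S$ is a set of $n$ vertices of~$H$. A
\emph{ball} is a set of vertices of the form $\{y:\disth(x,y)\leq r\}$, where the center
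$x$ is any vertex of~$H$ and $r\geq 0$. For a non-empty set $R\subseteq S$, the
\emph{Delaunay graph} $\Del(R)$ has vertex set~$R$, and two distinct points $a,b\in R$
are adjacent in it if $B\cap R=\{a,b\}$ for some ball~$B$.

\begin{lemma}\label{le:planar}
The graph $\Del(R)$ is planar, and so it has at most $3|R|$ edges.
\end{lemma}
\begin{proof}
Let every vertex $y\notin R$ choose as its parent the next vertex on a shortest path from
$y$ to the set~$R$. Following parents from any vertex $y$ traces a shortest path to~$R$,
so it ends at a point $f(y)\in R$ nearest to~$y$. The parent edges thus form a spanning
forest of $H$ with one tree $f^{-1}(a)$ for each $a\in R$. Contracting these trees gives
a planar graph on~$R$. We show that it contains every edge of $\Del(R)$.

Suppose $B\cap R=\{a,b\}$, where $B$ has center $x$ and radius~$r$. A vertex $y$ on a
shortest path from $x$ to $a$ satisfies
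\[
\disth(x,f(y)) \;\leq\; \disth(x,y)+\disth(y,f(y))
               \;\leq\; \disth(x,y)+\disth(y,a) \;=\; \disth(x,a) \;\leq\; r .
\]
Hence $f(y)\in B\cap R=\{a,b\}$. The same holds on a shortest path from $x$ to~$b$.
Together the two paths form a walk from $a$ to $b$ that visits only the trees of $a$
and~$b$, so one of its edges joins these two trees.
\end{proof}

We now build a graph $\G$ on $S$ in two steps.
\begin{enumerate}
\item Put the points of $S$ in a uniformly random order $p_1,\ldots,p_n$.
\item For every ball $B$ that meets $S$, join the first point of $B\cap S$ in this order
      to all other points of $B\cap S$. An edge produced by several balls is included
      only once.
\end{enumerate}

\begin{theorem}\label{th:stars}
There is a graph on $S$ with at most $6n\ln n$ edges such that, for every ball $B$
meeting $S$, some point of $B\cap S$ is adjacent to all other points of $B\cap S$.
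\end{theorem}
\begin{proof}
The graph $\G$ has the required stars for every order, so it suffices to bound its
expected number of edges.

Fix indices $i<j$, and let $R:=\{p_1,\ldots,p_i\}\cup\{p_j\}$. If $(p_i,p_j)$ is an edge
of~$\G$, then some ball contains $p_i$ and $p_j$ but none of $p_1,\ldots,p_{i-1}$. This
ball shows that $(p_i,p_j)$ is an edge of $\Del(R)$. Now condition on the unordered
set~$R$. This fixes $\Del(R)$, while $\{p_i,p_j\}$ is a uniformly random pair among the
$i+1$ points of~$R$. Lemma~\ref{le:planar} therefore gives
\[
\Pr\big[\,(p_i,p_j)\text{ is an edge of }\G\,\big]
   \;\leq\; \frac{3(i+1)}{\binom{i+1}{2}} \;=\; \frac{6}{i}.
\]
Summing over all $i<j$, the expected number of edges is at most
\[
\sum_{i=1}^{n}(n-i)\cdot\frac{6}{i} \;=\; 6n\sum_{i=2}^{n}\frac{1}{i} \;\leq\; 6n\ln n ,
\]
and some order does at least as well as the expectation.
\end{proof}

\section{A 2-spanner for points on a terrain}\label{se:terrain}

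Now let $S$ consist of $n\geq 2$ points on a polyhedral terrain~$\T$. For each pair of
distinct points $p,q\in S$, fix a shortest path $\sigma(p,q)$ on $\T$, and let $m(p,q)$
be the point halfway along it. Each of these paths consists of finitely many line
segments, because a shortest path runs straight between its first and last point in any
triangle of~$\T$. We make no assumption about uniqueness of the paths or about how they
meet.

\paragraph{The construction.}
\begin{enumerate}
\item Overlay the paths $\sigma(p,q)$ to obtain a graph~$H$. Its vertices are the
      endpoints of the segments, the points where two segments meet in a single point,
      and the midpoints~$m(p,q)$. These vertices cut the segments into pieces. The
      distinct pieces, with their Euclidean lengths, are the edges of~$H$.
\item Let $\G$ be the graph on $S$ that Theorem~\ref{th:stars} provides for~$H$, and give
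      each of its edges $(p,q)$ the length $\distt(p,q)$.
\end{enumerate}
Theorem~\ref{th:stars} applies because $H$ is finite and connected, has the points of
$S$ among its vertices, and is planar: projecting it vertically gives a drawing without
crossings. Every path in $H$ lies on $\T$, so $\distt\leq\disth$ on the vertices of~$H$.

\begin{theorem}\label{th:terrain}
Any set $S$ of $n$ points on a polyhedral terrain has a geodesic $2$-spanner with at most
$6n\ln n$ edges, in which the required paths use at most two edges each. In particular,
$S$ has a geodesic $(2+\eps)$-spanner with $O(n\log n)$ edges for every $\eps>0$.
\end{theorem}
\begin{proof}
The case $n=1$ is trivial. Otherwise take the graph $\G$ constructed above, which has at
most $6n\ln n$ edges. Let $p,q\in S$ be distinct, and let $B$ be the ball in $H$ with
center $m:=m(p,q)$ and radius $r:=\distt(p,q)/2$. Both halves of $\sigma(p,q)$ are paths
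in $H$ of length~$r$, so $p,q\in B$. By Theorem~\ref{th:stars}, some point $c\in B\cap S$
is adjacent in $\G$ to all other points of $B\cap S$. If $c\in\{p,q\}$, then $(p,q)$ is
an edge of~$\G$. If not, then $p,c,q$ is a path in~$\G$, and its length is
\[
\distt(p,c)+\distt(c,q) \;\leq\; \disth(p,m)+2\,\disth(m,c)+\disth(m,q)
   \;\leq\; 4r \;=\; 2\,\distt(p,q).
\]
\end{proof}

\section{Concluding remarks}

We have obtained the terrain spanner theorem of~\cite{abr}, with ratio $2$ in place of
$2+\eps$, from a random order and the planarity of Delaunay graphs. The auxiliary results
of that paper, on separators and on weighted points in $\mathbb{R}^d$, are neither used
nor reproved. We also do not recover the linear size that Bhore~\etal~\cite{bkk} achieve
for ratio $2+\eps$, which is impossible for ratio~$2$.

Planarity served only to bound the number of edges in a minor of~$H$. The same proof
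therefore gives $2$-spanners of size $O(n\log n)$ for $n$ vertices in any weighted graph
that excludes a fixed complete minor, once the edges are subdivided at the
midpoints~$m(p,q)$. Two questions remain: whether the linear bound for ratio $2+\eps$ has
an equally short proof, and how quickly our spanner can be computed.

\end{document}
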